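# Klein–Gordon–Maxwell–Proca states concentrating on weighted minimal submanifolds, without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clapp, Ghimenti and Micheletti constructed semiclassical states of a supercritical Klein–Gordon–Maxwell–Proca system on manifolds that fibre over a base of dimension 2 or 3. We remove both the fibration and the restriction on the dimension. On any closed manifold, positive solutions concentrate along every nondegenerate weighted minimal submanifold, provided the exponent is subcritical in the codimension. This holds for all $\varepsilon$ outside a set whose measure in $(0,t)$ is smaller than every power of $t$. Consequently, for a generic metric in dimensions 3 to 8, every exponent $p>2$ is allowed. We also extend their point-concentration theorem, for all small $\varepsilon$, to every dimension.

## 1. Introduction

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $m\ge2$. Let $q>0$, $\omega\in\mathbb R$, $p>2$, and let $a,b,c$ be functions on $M$ with $b>0$, $c>0$ and $d:=a-\omega^2b>0$. We study

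$$
\begin{cases}
-\varepsilon^2\operatorname{div}_g(c\nabla u)+au=bu^{p-1}+\omega^2b(qv-1)^2u,\\
-\operatorname{div}_g(c\nabla v)+b(1+q^2u^2)v=bqu^2,
\end{cases}\qquad u,v>0. \tag{1}
$$

For $b=c=1$ this is the static Klein–Gordon–Maxwell–Proca (KGMP) system. Put $2_n^*=2n/(n-2)$ for $n\ge3$, $2_1^*=2_2^*=\infty$, and

$$
\Gamma_n=c^{\frac n2}\,d^{\frac p{p-2}-\frac n2}\,b^{-\frac2{p-2}},\qquad \gamma=(d/b)^{\frac1{p-2}}.
$$

For $p<2_n^*$, let $U=U_n\in H^1(\mathbb R^n)$ be the positive radial solution of $-\Delta U+U=U^{p-1}$.

### Previous results

Clapp, Ghimenti and Micheletti [3] proved that, if $m\in\{2,3\}$ and $p<2_m^*$, system (1) has solutions concentrating at a point of any $C^1$-stable critical set of $\Gamma_m$. Lifting these through warped products and harmonic morphisms gives supercritical KGMP solutions that concentrate on a fibre of codimension 2 or 3. To my knowledge, this is still the best result on concentration along submanifolds for the system.

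(In [3] the weight is printed with $a$ in place of $d$. Since $v\to0$, the coefficient in the limit equation is $d$, and we use this corrected weight.)

Existence at fixed $\varepsilon$ with $p\le2_m^*$ was studied by Druet–Hebey, Hebey–Truong and Thizy [6, 10, 20]. Point concentration was studied in dimension 3 in [7, 9], and on manifolds with boundary of dimensions 3 and 4 in [8].

Without symmetry, concentration along submanifolds is known for the *scalar* equation $-\varepsilon^2\Delta u+au=u^{p-1}$. It was conjectured by Ambrosetti, Malchiodi and Ni [1], and proved for planar curves in [5] and for hypersurfaces in [21], in both cases for nonresonant $\varepsilon$. Mahmoudi, Subiabre Sánchez and Yao [16] proved it in every codimension along a sequence $\varepsilon_j\to0$.

### New results

Let $K\subset M$ be a closed embedded submanifold of dimension $k$ and codimension $n=m-k\ge1$. It may be disconnected and may have a nontrivial normal bundle. We call $K$ a *nondegenerate weighted minimal submanifold* if it is critical for
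$$\mathcal A(K)=\int_K\Gamma_n\,d\mathrm{vol}_g$$
and the second variation has trivial kernel on normal vector fields.

A measurable set $\Sigma\subset(0,1)$ is *thin* if $|\Sigma\cap(0,t)|=O(t^N)$ as $t\to0$, for every $N$.

**Theorem A.** *Let $a,b,c$ be smooth, let $K$ be a nondegenerate weighted minimal submanifold of codimension $n\ge1$, and let $2<p<2_n^*$. There is a thin set $\Sigma$ such that (1) has a smooth solution $(u_\varepsilon,v_\varepsilon)$ for every $\varepsilon\in(0,1)\setminus\Sigma$. There are normal sections $h_\varepsilon$ of $K$ and constants $C,\tau>0$ such that, for all $j\in\mathbb N$ and $\delta>0$,*

$$
\|h_\varepsilon\|_{C^j}+\|u_\varepsilon-\gamma\,U_n(\varrho_\varepsilon/\varepsilon)\|_\infty+\|v_\varepsilon\|_\infty=O(\varepsilon^{1-\delta}),\qquad u_\varepsilon\le Ce^{-\tau\varrho_\varepsilon/\varepsilon}. \tag{2}
$$

*Here $\varrho_\varepsilon$ is the distance to the normal graph of $h_\varepsilon$ in the metric $(d/c)g$. If $k=0$, all small $\varepsilon$ are allowed.*

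For $k\ge1$, the set $\Sigma$ comes from resonances that are already present in the scalar problem. We make no claim for $\varepsilon\in\Sigma$.

A set $\mathcal K$ of critical points of $f\in C^1(M)$ is *$C^1$-stable* if, for every $r>0$, each function sufficiently $C^1$-close to $f$ has a critical point within distance $r$ of $\mathcal K$.

**Theorem B.** *Let $m\ge2$ be arbitrary, $a,b,c\in C^1(M)$ and $2<p<2_m^*$. Let $\mathcal K$ be a $C^1$-stable critical set of $\Gamma_m$. For every small $\varepsilon$, (1) has a solution satisfying*
$$
\Big\|u_\varepsilon-\gamma(z_\varepsilon)\,U_m\Big(\sqrt{(d/c)(z_\varepsilon)}\,\operatorname{dist}(\cdot,z_\varepsilon)/\varepsilon\Big)\Big\|_\infty+\|v_\varepsilon\|_\infty\le C\varepsilon,
$$
*where $\operatorname{dist}(z_\varepsilon,\mathcal K)\to0$.*

Thus the main theorem of [3], and its consequences for warped products and harmonic morphisms, hold over bases of every dimension $\ge2$. Theorem A replaces those special geometries by generic ones.

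**Corollary C.** *Fix a closed connected manifold $M$ of dimension $m\ge3$. Let $b=c=1$, let $a>\omega^2$ be smooth, and let $p>2$. For a $C^\infty$-generic metric the following hold.*

1. *If $m\le8$, the KGMP system has solutions concentrating on a hypersurface, for all $\varepsilon$ outside a thin set. There is no upper bound on $p$.*
2. *If $m\le7$, then for every $l$ it has at least $l$ such solutions, for all $\varepsilon$ outside a thin set.*
3. *For any $m$, if $p<2_{m-1}^*$, it has solutions concentrating on a closed curve, for all $\varepsilon$ outside a thin set.*

*If $a$ is constant, one generic set of metrics works for all $p$.*

### Method

We eliminate $v$ as in Benci–Fortunato [2]. The strategy of combining very accurate approximate solutions with monotonicity of small eigenvalues is due to Malchiodi–Montenegro [17]; see also [14, 15]. A measure estimate of the above kind appears for constant mean curvature tubes in [15].

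The new difficulty is the nonlocal electric term. For hypersurfaces it has size $\varepsilon$, whereas the eigenvalues that control the position of $K$ have size $\varepsilon^2$. It also varies on two length scales. We never expand it. Instead we control it through vector fields tangent to $K$ (Section 3), and we treat the translation modes by a commutator identity and duality (Section 5).

Throughout, $\varepsilon$ is small and constants are independent of $\varepsilon$. The number $\delta>0$ is arbitrarily small and may change from line to line.

## 2. Setting for Theorem A

### 2.1. The ground state

We use the following standard facts ([12]; see also [16, §2]). We have $U\le Ce^{-|y|}$ and $U'/U\to-1$ at infinity, and every derivative of $U$ is bounded by a multiple of $U$. The operator
$$L_0=-\Delta_y+1-(p-1)U^{p-2}$$
on $L^2(\mathbb R^n)$ has exactly one negative eigenvalue $-\lambda_0$. It is simple, with a radial normalized eigenfunction $Z$. The kernel of $L_0$ is spanned by the $\partial_iU$, and the rest of the spectrum lies in $[\lambda_1,\infty)$ for some $\lambda_1>0$.

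Set $\mathcal L\phi=U^{-1}L_0(U\phi)$. Since $L_0U=-(p-2)U^{p-1}$ and $L_0(y\cdot\nabla U)=2U^{p-1}-2U$, we have

$$
\mathcal LY=1,\qquad Y:=-\frac1{p-2}-\frac{y\cdot\nabla U}{2U}. \tag{3}
$$

### 2.2. Normalization

Put $\hat g=(d/c)g$. Define a measure $\mu$ and a function $\rho$ by $\mu=(\gamma^2d)\,\mathrm{vol}_g=\rho\,\mathrm{vol}_{\hat g}$. Then $\mathcal A(K)=\int_K\rho\,d\mathrm{vol}_{\hat g}$. Let
$$
\Delta f=\frac{\operatorname{div}_g(c\gamma^2\nabla f)}{\gamma^2d},\qquad
Pf=\frac{-\operatorname{div}_g(c\nabla f)+bf}{q^2\gamma^2d},\qquad
V=-\frac{\operatorname{div}_g(c\nabla\gamma)}{\gamma d},\qquad B=\frac bd .
$$
Thus $\Delta=\Delta_{\hat g}+\hat g(\nabla\log\rho,\nabla\,\cdot)$. Both $\Delta$ and $P$ are self-adjoint in $L^2(\mu)$. Until the end of Section 6 we use the metric $\hat g$.

Replace $u$ by $\gamma u$ and put $w=qv$. System (1) becomes

$$
S(u):=-\varepsilon^2\Delta u+(1+\varepsilon^2V+W)u-u_+^{p-1}=0, \tag{4}
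$$
where
$$
W=\omega^2B(2w-w^2),\qquad (P+Bu^2)w=Bu^2 .
$$

For bounded $Q\ge0$, the maximum principle gives $|(P+Q)^{-1}F|\le P^{-1}|F|$. Elliptic estimates and coercivity therefore give, for $1<r<\infty$,

$$
\|(P+Q)^{-1}F\|_{W^{2,r}}\le C\|F\|_{L^r},\qquad \|(P+Q)^{-1}F\|_{H^1}\le C\|F\|_{H^{-1}}, \tag{5}
$$

where $C$ depends on $Q$ only through $\|Q\|_\infty$.

Hence $w$ is determined by $u\in C^0(M)$, and $0\le w\le1$ by the maximum principle. The map $u\mapsto w$ is smooth on $C^0(M)$, with derivatives bounded on bounded sets. So on bounded subsets of $C^0(M)$,

$$
\|S'(u_1)-S'(u_2)\|_{C^0\to C^0}\le C\|u_1-u_2\|_\infty^\kappa,\qquad \kappa:=\min(1,p-2). \tag{6}
$$

### 2.3. Moving Fermi coordinates

Let $E$ be the normal bundle of $K$. Use the exponential map to identify a small tube around $K$ with $T=\{(z,x):z\in K,\ x\in E_z,\ |x|<r_0\}$. Local formulas refer to finitely many charts of $K$ with orthonormal frames of $E$. Greek indices refer to $z$ and Latin indices to $x$.

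Put $y=x/\varepsilon$. Extend $|x|$ to a function $\varrho$ on $M$ that is smooth and positive off $K$, and write $|y|=\varrho/\varepsilon$ everywhere.

For a small section $h$ of $E$, let $K_h=\{\exp_zh(z):z\in K\}$. Define an isometry $\iota_h(z)$ from $E_z$ onto the normal space of $K_h$ as follows: parallel transport along $t\mapsto\exp_z(th(z))$, project orthogonally, and take the orthogonal factor in the polar decomposition. Put
$$\Phi_h(z,x)=\exp_{\exp_zh(z)}(\iota_h(z)x).$$
This map is close to the identity. Interpolating along short geodesics with a fixed cutoff extends it from $T$ to a diffeomorphism of $M$.

A subscript $h$ denotes pullback by $\Phi_h$, as in $g_h=\Phi_h^*\hat g$, $\mu_h$, $\Delta_h$, $P_h$, $S_h$. All pulled-back coefficients are smooth functions of the point and of a finite jet of $h$. For each $h$, $(z,x)$ are Fermi coordinates around $K$ for $g_h$.

Let $H_{K_h}$ be the mean curvature vector of $K_h$, and set $\mathbf H(h)=\iota_h^{-1}(H_{K_h}-\nabla^\perp\log\rho)$. By the first variation formula, $\mathbf H(0)=0$, and $J=D\mathbf H(0)$ is the self-adjoint elliptic operator representing minus the second variation of $\mathcal A$. By hypothesis, $J$ is invertible on smooth sections.

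In Fermi coordinates,
$$g_h^{ij}=\delta_{ij}+O(|x|^2),\qquad g_h^{\alpha j}=O(|x|),\qquad \Delta_hx^j=-\mathbf H(h)^j+O(|x|).$$
Therefore

$$
\varepsilon^2\Delta_h=\Delta_y-\varepsilon\,\mathbf H(h)\cdot\nabla_y+\varepsilon^2\mathcal D_h. \tag{7}
$$

Here $\mathcal D_h$ is a second-order operator in $(z,y)$, equal to $g_h^{\alpha\beta}(z,\varepsilon y)\partial_\alpha\partial_\beta$ plus terms with at most one $z$-derivative. Its coefficients are sums of polynomials in $y$ times smooth functions of $z$, $\varepsilon y$ and a finite jet of $h$.

Let $\nu=\rho\,\mathrm{vol}_{\hat g|_K}$, and let $\nabla^H$ be the horizontal gradient on $E$ defined by the normal connection. On $T$,

$$
\begin{aligned}
\varepsilon^2|\nabla f|_{g_h}^2&=|\nabla_yf|^2+\varepsilon^2|\nabla^Hf|^2+\mathfrak e(\nabla_yf,\varepsilon\nabla^Hf),\\
\varepsilon^{-n}d\mu_h&=(1+\mathfrak e_0)\,dy\,d\nu .
\end{aligned} \tag{8}
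$$

The quadratic form $\mathfrak e$ and the function $\mathfrak e_0$ depend smoothly on $(z,x)$ and a finite jet of $h$. They vanish when $x=0$ and $h=0$.

Finally, the one-dimensional Sobolev inequality gives, in each fibre,

$$
\int_{|x|<r_0}e^{-|y|}f^2\,dx\le C\varepsilon\int_{|x|<r_0}(f^2+|\nabla_xf|^2)\,dx. \tag{9}
$$

By integration over $K$ and duality, multiplication by a function bounded by $Ce^{-|y|/2}$ has norm $O(\varepsilon^{1/2})$ from $H^1(M)$ to $L^2(M)$, and from $L^2(M)$ to $H^{-1}(M)$. We also refer to these two bounds as (9).

### 2.4. Orders of magnitude

Let $\ell=(\log\varepsilon)^2$ and $\Omega_\varepsilon=\{|y|\le\ell\}$. Consider a family $f$ on $\Omega_\varepsilon$, defined for small $\varepsilon$ and smooth in $(\varepsilon,z,y)$. We write $f\in\mathcal O^s$ if
$$|\mathsf Df|\le C_{\mathsf D,\delta}\,\varepsilon^{s-\delta}$$
for every $\delta>0$ and every product $\mathsf D$ (possibly empty) of the derivatives $\varepsilon\partial_\varepsilon|_{z,y}$, $\partial_z$, $\partial_y$. We use the same notation for families of sections over $K$.

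We have $\mathcal O^s\mathcal O^t\subset\mathcal O^{s+t}$. The class $\mathcal O^0$ contains polynomials in $y$, $U^{p-2}$, $\nabla U/U$ and $Y$.

Choose a cutoff $0\le\chi\le1$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$, all of whose positive powers are smooth. Put $\chi_\varepsilon=\chi(|y|/\ell)$.

A pair $(h,\phi)$, consisting of a section and a function, is *admissible* if $h,\phi\in\mathcal O^1$. To it we associate
$$\tilde u=U(1+\phi)\ \text{ on }\Omega_\varepsilon,\qquad u=\chi_\varepsilon\tilde u\ \text{ on }M,$$
and the functions $w$ and $W=W(h,\phi)$ determined by $u$ in the problem pulled back by $\Phi_h$. Note that $|\mathsf Du|\le C_{\mathsf D}U$.

## 3. The electric potential

Let $\mathcal V$ consist of:

- $\varepsilon\partial_\varepsilon$, taken at a fixed point of $M$;
- the smooth vector fields on $M$ tangent to $K$;
- the fields $\varepsilon X$, where $X$ is any smooth vector field.

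Write $X^I$ for a product of $|I|$ elements of $\mathcal V$. Locally, $\partial_z$, $\partial_y=\varepsilon\partial_x$ and $\varepsilon\partial_\varepsilon|_{z,y}=\varepsilon\partial_\varepsilon+x\cdot\partial_x$ are sums of elements of $\mathcal V$. Conversely, each element of $\mathcal V$ is a combination of these derivatives, with coefficients that grow at most linearly in $y$, as do their derivatives. Hence $|X^Iu|\le Ce^{-|y|/2}$, and $|X^If|\le C\varepsilon^{t-\delta}$ on $\Omega_\varepsilon$ whenever $f\in\mathcal O^t$.

**Lemma 1.** *For an admissible pair and every $X^I$,*

$$
\|X^Iw\|_{C^1(M)}\le C\varepsilon^{1-\delta},\qquad
\sup_{z\in K}\int_{|x|<r_0}(w^2+|\nabla w|^2)\,dx\le C\varepsilon^{n+1}. \tag{10}
$$

*If $(h',\phi')$ is also admissible and $h'-h,\ \phi'-\phi\in\mathcal O^t$, then $\|X^I(w'-w)\|_{C^1(M)}\le C\varepsilon^{t+1-\delta}$.*

*Proof.* Put $Q=B_hu^2$, so that $|X^IQ|\le Ce^{-|y|}$. Differentiating $(P_h+Q)w=Q$ gives
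$$
(P_h+Q)X^Iw=X^IQ+\sum_{|I'|<|I|}(D_{I'}+Q_{I'})X^{I'}w .
$$
The $Q_{I'}$ are uniformly bounded functions. The $D_{I'}$ are iterated commutators with $P_h$, so they have order at most two and coefficients bounded in $C^\infty(M)$.

We have $\|X^IQ\|_{L^r}\le C\varepsilon^{n/r}$ and, by (9), $\|X^IQ\|_{H^{-1}}\le C\varepsilon^{(n+1)/2}$. Induction on $|I|$ using (5) yields

$$
\|X^Iw\|_{W^{2,r}}\le C\varepsilon^{n/r},\qquad \|X^Iw\|_{H^1}\le C\varepsilon^{(n+1)/2}. \tag{11}
$$

These bounds include arbitrarily many $z$-derivatives near $K$, and all derivatives away from $K$. Sobolev embedding in $z$ gives the second estimate in (10). For $r>n$, Sobolev embedding in $z$ and the embedding $W^{2,r}\subset C^1$ in the $n$ variables $x$ give $\|X^Iw\|_{C^1}\le C\varepsilon^{n/r}$. Taking $r$ close to $n$ proves the first estimate.

For the difference, use
$$(P_{h'}+Q')(w'-w)=(P_h-P_{h'})w+(Q'-Q)(1-w).$$
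By (10) and (11), every $X^I$-derivative of the right side is $O(\varepsilon^{t+n/r-\delta})$ in $L^r$. The same induction and embeddings apply. ∎

Since $\nabla_y=\varepsilon\nabla_x$, the lemma gives $W\in\mathcal O^1$ and $\nabla_yW\in\mathcal O^2$. Likewise $\widehat W=W(h',\phi')-W(h,\phi)$ satisfies $\widehat W\in\mathcal O^{t+1}$ and $\nabla_y\widehat W\in\mathcal O^{t+2}$. Integrating along rays in $y$, we obtain

$$
W\in\mathcal O^1,\quad W-W|_{y=0}\in\mathcal O^2,\qquad
\widehat W\in\mathcal O^{t+1},\quad \widehat W-\widehat W|_{y=0}\in\mathcal O^{t+2}. \tag{12}
$$

## 4. Approximate solutions of every order

**Lemma 2.** *For $f\in\mathcal O^s$ there are a function $\phi\in\mathcal O^s$ and a section $\zeta\in\mathcal O^s$ such that $\mathcal L\phi+\zeta\cdot\nabla U/U=f$ on $\Omega_\varepsilon$.*

*Proof.* Apply Seeley's linear extension operator [19] in the variable $|y|/\ell$. It extends $f$ to $E$, with support in $\{|y|\le2\ell\}$. The $\mathcal O^s$ bounds persist, because only powers of $\ell$ are lost.

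Choose $\zeta(z)$ so that $F=Uf-\zeta\cdot\nabla U$ is orthogonal to $\ker L_0$ in each fibre. Then $\zeta\in\mathcal O^s$ and $|\mathsf DF|\le C\varepsilon^{s-\delta}U$. Solve $L_0\psi=F$ fibrewise, with $\psi\perp\ker L_0$. The solution operator commutes with $O(n)$, so $\psi$ is globally defined. It also commutes with $\partial_z$ and $\varepsilon\partial_\varepsilon$.

Suppose that $|F|\le U$. The $L^2$ bound for the inverse and local elliptic estimates show that $|\psi|\le C$ and that $\psi\to0$ at infinity. For large $|y|$, the potential of $L_0$ is positive and $L_0(|y|U)=(2+o(1))U$. The maximum principle gives $|\psi|\le C(1+|y|)U$.

Since $U$ varies by a bounded factor on unit balls, interior estimates give the corresponding bounds for $y$-derivatives. Thus in our case $|\mathsf D\psi|\le C\varepsilon^{s-\delta}(1+|y|)U$, and $\phi=\psi/U$ belongs to $\mathcal O^s$. ∎

For an admissible pair, define the residual on $\Omega_\varepsilon$ by
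$$\mathcal R(h,\phi)=U^{-1}\big[-\varepsilon^2\Delta_h\tilde u+(1+\varepsilon^2V_h+W(h,\phi))\tilde u-\tilde u^{p-1}\big].$$
Where $\chi_\varepsilon\ne1$, the function $U$ is smaller than every power of $\varepsilon$. Hence $S_h(u)$ is supported in $\Omega_\varepsilon$, and

$$
S_h(u)=\chi_\varepsilon U\,\mathcal R(h,\phi)+O(\varepsilon^N)\quad\text{in }C^1,\text{ for every }N. \tag{13}
$$

By (7),
$$
\begin{aligned}
\mathcal R(h,\phi)={}&\mathcal L\phi+\varepsilon\,\mathbf H(h)\cdot\frac{\nabla_y\tilde u}{U}+W(h,\phi)(1+\phi)\\
&-U^{p-2}\big[(1+\phi)^{p-1}-1-(p-1)\phi\big]+\varepsilon^2U^{-1}(V_h-\mathcal D_h)\tilde u .
\end{aligned}
$$

This formula, (12) and Taylor's formula give two rules for admissible pairs. First, if $\phi'-\phi\in\mathcal O^s$ with $s\ge1$, then

$$
\mathcal R(h,\phi')-\mathcal R(h,\phi)=\mathcal L(\phi'-\phi)\mod\mathcal O^{s+1}. \tag{14}
$$

Second, if $h'-h\in\mathcal O^{s-1}$ with $s\ge2$, then $\mathbf H(h')-\mathbf H(h)-J(h'-h)\in\mathcal O^s$, and so

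$$
\mathcal R(h',\phi)-\mathcal R(h,\phi)=\varepsilon J(h'-h)\cdot\frac{\nabla U}U+\varpi\mod\mathcal O^{s+1}. \tag{15}
$$

Here $\varpi=(W(h',\phi)-W(h,\phi))|_{y=0}\in\mathcal O^s$. The term $\varpi$ is as large as the main term. However, it does not depend on $y$, so (3) removes it without moving $K$ again.

**Lemma 3.** *Let $(h,\phi)$ be admissible, $s\ge2$ and $f\in\mathcal O^s$. There is an admissible pair $(h',\phi')$ such that*
$$h'-h\in\mathcal O^{s-1},\qquad \phi'-\phi\in\mathcal O^s,\qquad \mathcal R(h',\phi')-\mathcal R(h,\phi)-f\in\mathcal O^{s+1}.$$

*Proof.* Write $f=\mathcal L\phi_1+\zeta\cdot\nabla U/U$ by Lemma 2. Put $h'=h+\varepsilon^{-1}J^{-1}\zeta$. With $\varpi$ as in (15), put $\phi'=\phi+\phi_1-\varpi Y$. Apply (15), then (14) and (3). ∎

**Proposition 4.** *For every $N$ there is an admissible pair with $\mathcal R(h,\phi)\in\mathcal O^N$.*

*Proof.* Let $\varpi_0=W(0,0)|_{y=0}\in\mathcal O^1$. Since $\mathbf H(0)=0$, we have $\mathcal R(0,0)-\varpi_0\in\mathcal O^2$. By (14) and (3), $\mathcal R(0,-\varpi_0Y)\in\mathcal O^2$. Now apply Lemma 3 finitely many times with $f=-\mathcal R$. ∎

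## 5. Small eigenvalues

Fix $N\ge3+3/\kappa$ and a pair given by Proposition 4. We work in the pulled-back problem and usually omit the subscript $h$. Put
$$\langle f_1,f_2\rangle=\varepsilon^{-n}\int_Mf_1f_2\,d\mu_h,\qquad \|f\|^2=\langle f,f\rangle .$$
Norms with subscripts remain unscaled.

Set $\theta=B(1-w)u$ and $\mathcal P=P+Bu^2$. The derivative of $w$ in the direction $\psi$ is $2\mathcal P^{-1}(\theta\psi)$. Hence
$$
L=L_\varepsilon:=S'(u)=-\varepsilon^2\Delta+1+\varepsilon^2V+W-(p-1)u^{p-2}+\mathcal N,
$$
where $\mathcal N\psi=4\omega^2\theta\,\mathcal P^{-1}(\theta\psi)$. The operator $L$ is self-adjoint with compact resolvent. By (5) and (9), $0\le\mathcal N\le C\varepsilon$.

**Proposition 5.** *Suppose that, along a sequence $\varepsilon\to0$, we have $L\psi=\lambda\psi$, $\|\psi\|=1$ and $|\lambda|\le\varepsilon^3$. Then*
$$\varepsilon^2\int_E|\nabla^H(\chi_\varepsilon\psi)|^2\,dy\,d\nu\to\lambda_0 .$$
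*In particular, no such sequence exists if $k=0$.*

*Proof.* **Step 1: localization.** For small $\tau>0$, the function $e^{\tau|y|}\big((p-1)u^{p-2}\psi-\mathcal N\psi\big)$ is bounded in $\|\cdot\|$. Testing the equation with $e^{2\tau|y|}\psi$ and using $W\ge0$ gives

$$
\|e^{\tau|y|}\psi\|+\|e^{\tau|y|}\varepsilon\nabla\psi\|\le C. \tag{16}
$$

Define a section of $E$, bounded in $L^2(K)$, by
$$\xi(z)=\int\psi(z,y)\,\nabla_yu(z,y)\,dy .$$

**Step 2: $\xi$ is bounded in $H^1(K)$.** Fix a cutoff $\chi_0(|x|)$, supported in $T$ and equal to $1$ near $K$. Let $X=\varepsilon\chi_0\,\xi(z)\cdot\partial_x$, so that $X=\xi\cdot\nabla_y$ on $\Omega_\varepsilon$. Write $|\xi|_1=|\xi|+|\nabla\xi|$.

Put $\sigma=2\mathcal P^{-1}(\theta Xu)-Xw$. Applying $X$ to $S(u)$ and to the equation for $w$ gives

$$
L(Xu)=X(S(u))+\varepsilon^2[X,\Delta]u-\varepsilon^2(XV)u-\omega^2(XB)(2w-w^2)u+2\omega^2\theta\sigma \tag{17}
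$$
and
$$\mathcal P\sigma=[X,P]w-(XB)u^2(1-w).$$

We first estimate $\sigma$. Write the principal part of $P$ in divergence form. For a vector field $G$, with $\beta$ now running over all coordinates,
$$X\partial_\beta G^\beta=\partial_\beta(XG^\beta)-\partial_j\big((\partial_\beta X^j)G^\beta\big)+(\partial_j\partial_\beta X^j)G^\beta .$$
Since $\partial_j$ is an $x$-derivative, $\partial_j\partial_\beta X^j$ contains at most one derivative of $\xi$. It follows that $[X,P]w=\operatorname{div}F+F_0$, where $F,F_0$ are supported in $T$ and
$$|F|+|F_0|\le C\varepsilon|\xi|_1(|w|+|\nabla w|).$$
Also $|XB|\le C\varepsilon|\xi|$. The second estimate in (10), together with (5) and (9), now gives
$$\|\sigma\|_{H^1}\le C\varepsilon^{(n+3)/2}\|\xi\|_{H^1}.$$
By (9) again, $\|\theta\sigma\|\le C\varepsilon^2\|\xi\|_{H^1}$.

The fibrewise form of (9), together with (10), gives $\|(XB)wu\|\le C\varepsilon^2\|\xi\|_{L^2}$. The terms $X(S(u))$ and $\varepsilon^2(XV)u$ satisfy the same bound, the former by (13).

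On $\Omega_\varepsilon$, the field $X$ commutes with $\Delta_y$ and with $\mathbf H(h)\cdot\nabla_y$. So $[X,\Delta]u=[X,\mathcal D]u$ by (7). Pair (17) with $\psi$ and use $\langle L(Xu),\psi\rangle=\lambda\langle Xu,\psi\rangle$. This yields

$$
|\langle[X,\mathcal D]u,\psi\rangle|\le C\|\xi\|_{H^1}. \tag{18}
$$

Let $\nu_h$ be the weighted volume induced on $K$ by the pulled-back data. Write $\varepsilon^{-n}d\mu_h=\mathfrak m(z,\varepsilon y)\,dy\,d\nu_h$, so that $\mathfrak m(z,0)=1$. Let $\nabla^*\nabla$ be the connection Laplacian on $E$ for $g_h|_K$ and $\nu_h$. Freezing $\mathfrak m g_h^{\alpha\beta}$ at $x=0$, we get from the form of $\mathcal D$ that locally
$$
\mathfrak m\,[X,\mathcal D]u=(\nabla^*\nabla\xi)\cdot\nabla_yu+\varepsilon\,A^{\alpha\beta}\cdot\partial_\alpha\partial_\beta\xi+O(|\xi|_1e^{-|y|/2}),
$$
with $|A^{\alpha\beta}|+|\partial_zA^{\alpha\beta}|\le Ce^{-|y|/2}$.

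Multiply by $\psi$ and integrate. By the definition of $\xi$, the first term gives exactly $\int_K|\nabla\xi|^2d\nu_h$. In the second term, use a partition of unity and integrate by parts once in $z$. Since $\varepsilon\|\nabla\psi\|\le C$, the result is $O(\|\xi\|_{H^1})$. The same bound holds for the third term.

Thus (18) gives $\|\nabla\xi\|_{L^2}^2\le C\|\xi\|_{H^1}$, which proves the claim.

**Step 3: $\xi\to0$ in $L^2(K)$.** Fix a smooth section $\eta$. Put $s=2+3/\kappa$ and $F_\eta=\chi_\varepsilon\,\eta\cdot\nabla U$. Apply Lemma 3 with $f=\varepsilon^s\eta\cdot\nabla U/U$. Since $N\ge s+1$, the function $u'$ associated with the new pair satisfies, uniformly,
$$S_{h'}(u')=\varepsilon^sF_\eta+O(\varepsilon^{s+1-\delta}).$$

Let $\Psi=\Phi_{h'}^{-1}\circ\Phi_h$ and $\hat u=u'\circ\Psi$, so that $S_h(\hat u)=S_{h'}(u')\circ\Psi$. The map $\Psi$ moves points by $O(\varepsilon^{s-1-\delta})$, and $u'$ and $F_\eta$ have Lipschitz constants $O(1/\varepsilon)$. As $s\ge3$, it follows that
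$$\|\hat u-u\|_\infty\le C\varepsilon^{s-2-\delta},\qquad S_h(\hat u)-S_h(u)=\varepsilon^sF_\eta+O(\varepsilon^{s+1-\delta}).$$
Since $(s-2)(1+\kappa)=s+1$, estimate (6) gives, uniformly,
$$L(\hat u-u)=\varepsilon^sF_\eta+O(\varepsilon^{s+1-\delta}).$$

All these functions are supported in $\Omega_\varepsilon$, where $\|\cdot\|\le C\ell^{n/2}\|\cdot\|_\infty$. Pairing with $\psi$ gives
$$|\langle F_\eta,\psi\rangle|\le C\big(|\lambda|\varepsilon^{-2-\delta}+\varepsilon^{1-\delta}\big)\to0 .$$
On the other hand, $\langle F_\eta,\psi\rangle=\int_K\eta\cdot\xi\,d\nu+o(1)$. Hence $\xi\rightharpoonup0$, and Step 2 with Rellich's theorem gives $\xi\to0$ in $L^2$.

**Step 4: conclusion.** In this step all integrals are over $E$ with measure $dy\,d\nu$, unless indicated otherwise. Put $\tilde\psi=\chi_\varepsilon\psi$. By (8) and (16), $\int\tilde\psi^2\to1$. Define
$$
\mathfrak b(f_1,f_2)=\int\nabla_yf_1\cdot\nabla_yf_2+\varepsilon^2\nabla^Hf_1\cdot\nabla^Hf_2+\big(1-(p-1)U^{p-2}\big)f_1f_2 .
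$$
Test the eigenvalue equation with $\chi_\varepsilon f$. By (8), (10), (16) and $\mathcal N=O(\varepsilon)$, we get $\mathfrak b(\tilde\psi,f)\to0$ whenever $\int(f^2+|\nabla_yf|^2+\varepsilon^2|\nabla^Hf|^2)$ stays bounded.

Write $\tilde\psi=e(z)Z+\psi_1$, with $\psi_1\perp Z$ in each fibre. Parallel transport in $E$ is orthogonal and $Z$ is radial, so this decomposition commutes with $\nabla^H$. It is therefore $\mathfrak b$-orthogonal. Taking $f=eZ$ and $f=\psi_1$ gives
$$\varepsilon^2\int_K|\nabla e|^2d\nu=\lambda_0\int_Ke^2d\nu+o(1),\qquad \mathfrak b(\psi_1,\psi_1)=o(1).$$
By Step 3, the fibrewise projection of $\psi_1$ onto $\ker L_0$ tends to zero in $L^2$. The spectral gap of $L_0$ then gives $\int(\lambda_1\psi_1^2+\varepsilon^2|\nabla^H\psi_1|^2)\to0$. Hence $\int_Ke^2d\nu\to1$, and the proposition follows. ∎

**Proposition 6.** *Let $A\ge m+4$, and let $\Sigma_A$ be the set of small $\varepsilon$ for which $\operatorname{dist}(0,\operatorname{spec}L_\varepsilon)<\varepsilon^A$. Then $|\Sigma_A\cap(0,t)|\le Ct^{A+1-m}$ for small $t$.*

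*Proof.* Let $\Lambda_j(\varepsilon)$ be the ordered eigenvalues of $L_\varepsilon$. By the min–max principle they are locally Lipschitz. We claim that, for small $\varepsilon$,

$$
\varepsilon\Lambda_j'(\varepsilon)\ge\lambda_0\quad\text{whenever }|\Lambda_j(\varepsilon)|\le\varepsilon^3\text{ and the derivative exists.} \tag{19}
$$

Let $\Theta_t$ be the flow of $\chi_0\,x\cdot\partial_x$. For $f\in H^1(M)$, let $\mathfrak q_t(f)$ and $\mathfrak n_t(f)$ be the quadratic form of $L$ and the squared norm, both at parameter $\varepsilon e^t$, evaluated on $f\circ\Theta_{-t}$. Near $K$, this keeps $f$ fixed as a function of $(z,y)$. After a change of variables, $\mathfrak q_t$ and $\mathfrak n_t$ are smooth families of bounded forms on $H^1(M)$.

Let $f_t$ be normalized eigenfunctions for $\lambda(t)=\Lambda_j(\varepsilon e^t)$. Along a sequence $t\to0$, they converge in $H^1$ to a normalized eigenfunction $\psi$. For the associated bilinear forms,
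$$(\lambda(t)-\lambda(0))\,\mathfrak n_0(f_t,\psi)=(\mathfrak q_t-\mathfrak q_0)(f_t,\psi)-\lambda(t)(\mathfrak n_t-\mathfrak n_0)(f_t,\psi).$$
Dividing by $t$ gives $\varepsilon\Lambda_j'=\dot{\mathfrak q}_0(\psi)-\Lambda_j\dot{\mathfrak n}_0(\psi)$. The last term is $O(\varepsilon^3)$. We compute $\dot{\mathfrak q}_0(\psi)$ in three parts.

*Local terms away from $K$.* Outside a fixed tube on which $\chi_0=1$, the differentiated integrand is bounded by $C(\psi^2+\varepsilon^2|\nabla\psi|^2)$. By (16), its contribution is $o(1)$.

*Local terms near $K$.* Use (8). At fixed $(z,y)$, the coefficients of $\mathfrak e$ and $\mathfrak e_0$, and their $\varepsilon\partial_\varepsilon$-derivatives, are $O(\varepsilon|y|+\varepsilon^{1/2})$. By (10) and admissibility, the $\varepsilon\partial_\varepsilon$-derivatives of $\varepsilon^2V$, $W$ and $u^{p-2}$ tend to zero uniformly. Only the explicit factor $\varepsilon^2$ in (8) remains. By (16), the contribution is
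$$2\varepsilon^2\int_E|\nabla^H(\chi_\varepsilon\psi)|^2\,dy\,d\nu+o(1).$$

*The nonlocal term.* It equals $4\omega^2(\varepsilon e^t)^{-n}F_t(\mathfrak a_t^{-1}F_t)$. Here $\mathfrak a_t:H^1\to H^{-1}$ is the pullback by $\Theta_t$ of the form of $\mathcal P$, and
$$F_t(\zeta)=\int(\theta\circ\Theta_t)\,\psi\zeta\;d(\Theta_t^*\mu_h),$$
with all data taken at parameter $\varepsilon e^t$. The operators $\mathfrak a_0^{-1}$ and $\dot{\mathfrak a}_0$ are uniformly bounded. By (9) and (10), $F_0$ and $\dot F_0$ are $O(\varepsilon^{(n+1)/2})$ in $H^{-1}$. So the contribution is $O(\varepsilon)$.

Proposition 5 now gives $\varepsilon\Lambda_j'\to2\lambda_0$ along any sequence satisfying the conditions in (19). This proves the claim.

By (19), for small $t$ the function $\max(-t^A,\min(t^A,\Lambda_j))$ is nondecreasing on $[t/2,t]$. Its derivative is at least $\lambda_0/t$ almost everywhere on $\{|\Lambda_j|<t^A\}$. This subset of $[t/2,t]$ therefore has measure at most $2t^{A+1}/\lambda_0$.

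Since $L\ge-\varepsilon^2\Delta-C$, Weyl's law shows that the subset is empty unless $j\le Ct^{-m}$. Summing over $j$ and over dyadic intervals finishes the proof. ∎

## 6. Proof of Theorem A

Fix an integer $A\ge m+4$. Put $A'=A+m/2$ and $l=(A'+1)/\kappa$. Take the approximate solution $u$ of Proposition 4 with $N\ge A'+l+2$, and let $\varepsilon\notin\Sigma_A$ be small.

**The inverse on $C^0$.** Let $F\in C^0(M)$ and $L\psi=F$. Then $\|\psi\|_{L^2}\le C\varepsilon^{-A}\|F\|_\infty$, and $\psi\in W^{2,r}$ for all $r<\infty$. By (5), $\|\mathcal N\|_{C^0\to C^0}\le C\|\theta\|_{L^m}=o(1)$. Elliptic estimates on balls of radius $\varepsilon$ give
$$\|\psi\|_\infty\le C\big(\varepsilon^{-m/2}\|\psi\|_{L^2}+\|F\|_\infty\big)+o(1)\|\psi\|_\infty .$$
Thus $\|L^{-1}\|_{C^0\to C^0}\le C\varepsilon^{-A'}$.

**The exact solution.** On the ball $\|\psi\|_\infty\le\varepsilon^l$ of $C^0(M)$, consider the map
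$$\psi\mapsto-L^{-1}S(u)-L^{-1}\big[S(u+\psi)-S(u)-L\psi\big].$$
The bracket contains no derivatives of $\psi$. By (6), the map has Lipschitz constant $O(\varepsilon^{l\kappa-A'})=O(\varepsilon)$. By (13), its value at $0$ is $O(\varepsilon^{l+1})$. It therefore has a fixed point, and $u_*=u+\psi$ solves (4).

Since $1+\varepsilon^2V+W>0$ and $u_*\not\equiv0$, the strong maximum principle gives $u_*>0$. It then gives $0<w_*<1$ for the associated potential. Elliptic regularity shows that both functions are smooth. Undoing $\Phi_h$ and the normalization gives a solution of (1). The first estimate in (2) follows from admissibility, (10) and $\|\psi\|_\infty\le\varepsilon^l$.

**Decay.** For a large fixed $R_0$, we have $u_*^{p-2}\le\frac14$ on $\{\varrho\ge R_0\varepsilon\}$. So $-\varepsilon^2\Delta u_*+\frac12u_*\le0$ there. Since $|\nabla\varrho|\le C$ and $|\Delta\varrho|\le C/\varrho$, the function $Ce^{-\tau\varrho/\varepsilon}$ is a supersolution for small $\tau$. This gives the second estimate in (2), with constants independent of $A$ once $\varepsilon$ is small.

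**One exceptional set.** Choose numbers $\varepsilon_A\le\frac12$, decreasing to $0$, so small that:

- the construction above works on $(0,\varepsilon_A)\setminus\Sigma_A$;
- there, the sum of norms in (2) with $j=A$ is at most $\varepsilon^{1-1/A}$;
- $|\Sigma_A\cap(0,t)|\le t^{A-m}$ for $t\le\varepsilon_A$.

Use the $A$-th construction on $[\varepsilon_{A+1},\varepsilon_A)$, and put
$$\Sigma=[\varepsilon_{m+4},1)\cup\bigcup_A\big(\Sigma_A\cap[\varepsilon_{A+1},\varepsilon_A)\big).$$
For $t\le\varepsilon_A$ we have $|\Sigma\cap(0,t)|\le\sum_{i\ge A}t^{i-m}\le2t^{A-m}$. So $\Sigma$ is thin and (2) holds. If $k=0$, Proposition 5 lets us arrange that $\Sigma_A\cap(0,\varepsilon_A)=\emptyset$. ∎

## 7. Proof of Theorem B

We use a Lyapunov–Schmidt reduction as in [3, 4], but in a space of bounded functions. There the electric term is well behaved in every dimension.

Return to the metric $g$. For $u\in C^0(M)$, let $w$ solve $-\operatorname{div}(c\nabla w)+bw=q^2bu^2(1-w)$. In this section put
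$$W=\omega^2b(2w-w^2),\qquad S(u)=-\varepsilon^2\operatorname{div}(c\nabla u)+(d+W)u-bu_+^{p-1}.$$
Let $\langle f_1,f_2\rangle=\varepsilon^{-m}\int_M f_1f_2$, with norm $\|\cdot\|$, and let $\|f\|_*=\|f\|_\infty+\|f\|$. On $H^1\cap C^0$, the functional
$$I(u)=\varepsilon^{-m}\int_M\Big(\frac{\varepsilon^2c}2|\nabla u|^2+\frac{d+\omega^2bw}2u^2-\frac bpu_+^p\Big)$$
satisfies $I'(u)\psi=\langle S(u),\psi\rangle$. This follows by testing the linearized equation for $w$ with $w$.

We have $\|f_1f_2\|_{L^r}\le\varepsilon^{m/r}\|f_1\|_*\|f_2\|_*$. Apply (5), which remains valid for $C^1$ coefficients, with $r=m$ and $r=2m$. On $\|\cdot\|_*$-bounded sets this gives

$$
\|w\|_\infty\le C\varepsilon,\qquad \|W\|_{C^1}\le C\varepsilon^{1/2}. \tag{20}
$$

In the same way, the map $u\mapsto Wu$ and its derivative are $O(\varepsilon)$ in the norm $\|\cdot\|_*$.

For $z\in M$, define $U^z(y)=\gamma(z)U_m(\sqrt{(d/c)(z)}\,y)$ on $T_zM$. For $\eta\in T_zM$, let $U_z$ and $Z_z\eta$ be the functions on $M$ obtained from $U^z$ and $\eta\cdot\nabla U^z$ by substituting $y=\varepsilon^{-1}\exp_z^{-1}(\cdot)$ and multiplying by a fixed radial cutoff. Put
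$$L_z=-\varepsilon^2\operatorname{div}(c\nabla\,\cdot)+d-(p-1)bU_z^{p-2}.$$
The coefficients are Lipschitz, so $\|S(U_z)\|_*\le C\varepsilon$ and $\|L_zZ_z\eta\|\le C\varepsilon|\eta|$.

**The linear problem.** We claim that the problem
$$L_z\phi=F+Z_z\eta,\qquad \phi\perp\operatorname{ran}Z_z,$$
has a unique solution $(\phi,\eta)$, and that, uniformly in $z$,
$$\|\phi\|_*+\varepsilon\|\nabla\phi\|+|\eta|\le C\|F\|_* .$$

Testing with $Z_z\eta$ gives $|\eta|\le C(\|F\|+\varepsilon\|\phi\|)$. Suppose that $\|\phi\|=1$ and $\|F\|\to0$ along a sequence $\varepsilon\to0$. After rescaling at $z$, a subsequence converges weakly in $H^1_{\rm loc}$ to an $H^1$ function. This function lies in the kernel of the limit operator and is orthogonal to that kernel, so it vanishes. Hence $\langle U_z^{p-2}\phi,\phi\rangle\to0$. Testing with $\phi$ then gives $\|\phi\|\to0$, a contradiction.

So $\|\phi\|\le C\|F\|$. The gradient bound follows by testing with $\phi$, and the uniform bound by estimates on balls of radius $\varepsilon$. The Fredholm alternative gives existence.

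**The reduction.** The remainder coming from $u_+^{p-1}$ has Lipschitz constant $O(\varepsilon^\kappa)$ on $\|\cdot\|_*$-balls of radius $O(\varepsilon)$. The contraction principle therefore gives $u_z=U_z+\phi_z$ and $\eta_z$ such that
$$S(u_z)=Z_z\eta_z,\qquad \phi_z\perp\operatorname{ran}Z_z,\qquad \|\phi_z\|_*+\varepsilon\|\nabla\phi_z\|+|\eta_z|\le C\varepsilon .$$
By the implicit function theorem in $W^{2,r}$, $r>m$, they are $C^1$ in $z$. Put $\tilde I(z)=I(u_z)$.

Let $e\in T_zM$ be a unit vector. Differentiating in $z$ gives $\partial_eU_z=-\varepsilon^{-1}Z_ze+O(1)$ and $\partial_eZ_z=O(1/\varepsilon)$ in $\|\cdot\|$. Differentiating the orthogonality condition then gives $\langle Z_z\eta_z,\partial_e\phi_z\rangle=O(|\eta_z|)$. Thus

$$
\partial_e\tilde I=-\varepsilon^{-1}\langle Z_z\eta_z,Z_ze\rangle+O(|\eta_z|). \tag{21}
$$

The form $\langle Z_z\,\cdot,Z_z\,\cdot\rangle$ is uniformly positive definite. So $\eta_z=0$ at every critical point of $\tilde I$.

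**The reduced energy.** Choose vector fields $X$, uniformly bounded in $C^2$, with $X(z)=e$ and $\nabla X(z)=0$. Then $Xu_z=\varepsilon^{-1}Z_ze+O(1)$ in $\|\cdot\|$. By (21), $\partial_e\tilde I=-\langle S(u_z),Xu_z\rangle+O(\varepsilon)$. Integrating by parts, with $u=u_z$, we get
$$
\begin{aligned}
\partial_e\tilde I=\varepsilon^{-m}\int_M\Big(&\frac{\varepsilon^2}2\operatorname{div}(cX)|\nabla u|^2-\varepsilon^2c\,g(\nabla_{\nabla u}X,\nabla u)\\
&+\frac12\operatorname{div}((d+W)X)\,u^2-\frac1p\operatorname{div}(bX)\,u_+^p\Big)+O(\varepsilon).
\end{aligned}
$$
By (20) and the bound on $\phi_z$, this converges uniformly to

$$
\int_{\mathbb R^m}\Big(\frac{\partial_ec(z)}2|\nabla U^z|^2+\frac{\partial_ed(z)}2(U^z)^2-\frac{\partial_eb(z)}p(U^z)^p\Big)dy. \tag{22}
$$

The Euclidean energy of $U^z$, with coefficients $c(z),d(z),b(z)$, equals $C_0\Gamma_m(z)$, where $C_0=(\frac12-\frac1p)\int U_m^p$. Since $U^z$ is a critical point of that energy, (22) equals $C_0\partial_e\Gamma_m(z)$. The same bounds give $\tilde I\to C_0\Gamma_m$ uniformly.

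Hence $\tilde I\to C_0\Gamma_m$ in $C^1(M)$. By stability, $\tilde I$ has critical points $z_\varepsilon$ with $\operatorname{dist}(z_\varepsilon,\mathcal K)\to0$. Then $S(u_{z_\varepsilon})=0$, and the maximum principle gives positivity. The pair $(u_{z_\varepsilon},w/q)$ is the required solution. ∎

## 8. Proof of Corollary C

For $k\ge1$, $\mathcal A$ is the $k$-dimensional volume in the metric $\Gamma_n^{2/k}g$. The map $g\mapsto\Gamma_n^{2/k}g$ is a homeomorphism of the space of smooth metrics, and it is a constant rescaling when $a$ is constant. So it suffices to find nondegenerate embedded minimal submanifolds for a generic metric.

The following hold for a $C^\infty$-generic metric.

- No closed immersed minimal submanifold has a nontrivial Jacobi field (White [22]).
- If $3\le m\le7$, the union of the closed smooth embedded minimal hypersurfaces is dense, so there are infinitely many of them (Irie–Marques–Neves [11]).
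- If $m=8$, there is a closed smooth embedded minimal hypersurface (Li–Wang [13]).
- If $m\ge3$, every prime closed geodesic is embedded (Rademacher [18]; see [22, §2] for the passage from $C^r$ to $C^\infty$). At least one exists by the Lyusternik–Fet theorem.

Theorem A now gives (1) and (3) of the corollary. For (2), note that a finite union of thin sets is thin. By the estimates in Theorem A, distinct hypersurfaces give distinct solutions for small $\varepsilon$. ∎
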